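\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\Rand}{\operatorname{Rand}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\EBM}{E^{\B}_{M}}
\newcommand{\eps}{\varepsilon}

\title[Random generics without superrigidity]
{Equivalence of random generics is not essentially free: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\EBM$ be the relation that identifies two random reals over a countable transitive model $M$ when they generate the same extension.  Answering a question of Smythe, Chen showed that a Borel homomorphism from a positive-measure restriction of $\EBM$ to an essentially free countable Borel equivalence relation sends almost every point into one class.  His proof rests on Popa's cocycle superrigidity theorem.

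We give a short, self-contained proof that uses no superrigidity.  It consists of one Fourier estimate on the Cantor group and one commutator of two explicit involutions.  The conclusion holds already for the orbit relation of the computable measure-preserving homeomorphisms of $2^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model $M$ of a large enough finite part of ZFC.  Smythe~\cite{Smythe} attached to each forcing notion in $M$ a countable Borel equivalence relation, under which two generic filters are equivalent if they generate the same extension.  For random forcing $\B$, this relation can be placed on the Borel set $\Rand(M)\subseteq2^\omega$ of reals random over $M$, where it takes the form
\[
 x\mathrel{\EBM}y\quad\Longleftrightarrow\quad M[x]=M[y].
\]
We write $\mu$ for the fair-coin measure, and $\mu_A$ for its normalized restriction to a set $A$ of positive measure.

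A countable Borel equivalence relation is called \emph{essentially free} when it Borel reduces to the orbit relation of some free Borel action of a countable group.  A \emph{homomorphism} from $E$ to $F$ is a map that takes $E$-related points to $F$-related points.  Given a probability measure $\nu$ on the domain of $E$, the pair $(E,\nu)$ is \emph{$F$-ergodic} if each Borel homomorphism from $E$ to $F$ takes some $\nu$-conull set into one $F$-class.

Thomas~\cite{Thomas} deduced from Popa's cocycle superrigidity theorem~\cite{PopaT} that some countable Borel equivalence relations are not essentially free, and Hjorth~\cite{Hjorth} found one that is not essentially free on any conull set.  Using Thomas's work, Smythe ruled out Borel reductions of $\EBM$ to free actions of groups that are countable in $M$, and he asked about arbitrary countable groups.  Chen settled the question with the following theorem.

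\begin{theorem}[Chen {\cite[Theorem~1.1]{Chen}}]\label{thm:main}
For every Borel set $A\subseteq\Rand(M)$ of positive measure and every essentially free countable Borel equivalence relation $F$, the pair $(\EBM\restr A,\mu_A)$ is $F$-ergodic.
\end{theorem}

Chen's proof, the only earlier one we know, uses a first random real to select from a perfect family of marked groups a group $L$ that does not embed into the target group.  A second random real realizes the Bernoulli shift of $\mathrm{SL}_3(\mathbb Z)\times(L*\mathbb Z)$, to which Thomas's form of superrigidity is applied.

The proof below needs neither superrigidity nor property~(T), and it involves no family of groups and no iterated forcing.  Its tools are Parseval's identity, Fubini's theorem and Kolmogorov's zero--one law.  Let $G$ be the countable group of all $\mu$-preserving homeomorphisms $g$ of $2^\omega$ such that $g$ and $g^{-1}$ are computable, and let $E_G$ be its orbit relation.  On $\Rand(M)$ this is a subrelation of $\EBM$, so Theorem~\ref{thm:main} is a consequence of the next statement.

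\begin{theorem}\label{thm:computable}
For every Borel set $A\subseteq2^\omega$ of positive measure and every essentially free countable Borel equivalence relation $F$, the pair $(E_G\restr A,\mu_A)$ is $F$-ergodic.
\end{theorem}

\begin{corollary}\label{cor:weak}
Let $A\subseteq2^\omega$ be Borel of positive measure, and let $E$ be an equivalence relation on $A$ containing $E_G\restr A$.  Then there is no countable-to-one Borel homomorphism from $E$ to an essentially free countable Borel equivalence relation.  In particular, this holds for each positive-measure Borel restriction of $\EBM$.
\end{corollary}

Here is the idea.  View a real as an infinite matrix of reals.  A homomorphism $f$ into a free action has a cocycle, defined by $f(gx)=c_g(x)\cdot f(x)$.  A map that acts entry by entry on a distant row commutes with permutations of the columns, and this forces its cocycle to be almost independent of that row.  The same holds for a distant column.  The commutator of a row map and a column map changes only the entry where the two cross, and its cocycle is almost independent of that entry.  We arrange that the commutator is the identity when the first bit of the entry is $0$, and a translation $x\mapsto x+v$ when it is $1$.  By freeness the cocycle equals $1$ in the first case.  It must then usually equal $1$ in the second, so that $f(x+v)=f(x)$ on a set of measure at least $1/4$.  Triviality of $f$ follows quickly.

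Two ingredients come from earlier work.  Controlling a cocycle through a commuting nonamenable group is Popa's spectral gap argument~\cite[Section~4]{PopaGap}.  Lemmas~\ref{lem:gap} and~\ref{lem:rows} are a concrete version of its opening step, proved by the usual Fourier method for Bernoulli shifts (compare~\cite{KechrisTsankov}).  The exchange of two halves of the coordinates in Proposition~\ref{prop:whole} is a variant of Chen's symmetrization~\cite[Lemma~2.3]{Chen}.  The new step is the commutator in Section~\ref{sec:commutator}.  Its fixed points make it unnecessary to untwist the cocycle or to know anything about the subgroups of the target group.

\section{Preliminaries}

Using a computable bijection between $\omega$ and $\omega^3$, identify $2^\omega$ with
\[
 X=(2^\omega)^{\omega\times\omega}.
\]
Thus $x\in X$ has an \emph{entry} $x(i,j)\in2^\omega$ in each \emph{cell} $(i,j)$.  Under bitwise addition modulo $2$, the space $X$ is a compact group with Haar measure $\mu$.  The $n$th row and column are $R_n=\{n\}\times\omega$ and $C_n=\omega\times\{n\}$.  For $g\in G$ and a computable set $J$ of cells, let $g^J\colon X\to X$ apply $g$ to each entry in $J$ and leave the other entries alone.  Then $g^J\in G$.

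Let $\Gamma$ be a countable group.  For a Borel map $\xi\colon X\to\Gamma$ and a set $J$ of cells, put
\[
 d_J(\xi)=\inf_\zeta\mu\{\xi\neq\zeta\},
\]
where $\zeta$ ranges over the Borel maps $X\to\Gamma$ that do not depend on the entries in $J$.  Directly from the definition,
\begin{equation}\label{eq:d}
\begin{gathered}
 d_J(\xi)\leq d_{J'}(\xi)\ \text{ if }J\subseteq J',\qquad
 d_J(\xi\xi')\leq d_J(\xi)+d_J(\xi'),\\
 d_J(\xi\circ g^{J'})\leq d_J(\xi)\ \text{ for all }g\in G\text{ and all computable }J'.
\end{gathered}
\end{equation}

For $r=0,1,2$, fix a computable involution $s_r$ of $\omega$ that exchanges $N_r=\{j:j\equiv r\bmod 3\}$ with its complement.  We regard $s_r$ as an element of $G$ by letting it permute the columns: $(s_rx)(i,j)=x(i,s_rj)$.

\begin{lemma}\label{lem:gap}
Let $\xi,\gamma_0,\gamma_1,\gamma_2\colon X\to\Gamma$ be Borel, and suppose that the $\gamma_r$ do not depend on the entries in $R_n$.  If
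\[
 \mu\{x:\xi(s_rx)\neq\gamma_r(x)\xi(x)\gamma_r(x)^{-1}\}\leq\eps
 \qquad(r=0,1,2),
\]
then $d_{R_n}(\xi)\leq9\sqrt\eps$.
\end{lemma}

\begin{proof}
Write $x=(z,u)$, where $u$ is the $n$th row and $z\in Z$ consists of the other rows.  Regard $u$ as a point of $2^{\omega\times\omega}$, with $u(j,l)$ the $l$th bit of the entry in column $j$.  The characters $\chi_S(u)=(-1)^{\sum_{q\in S}u(q)}$, for finite $S\subseteq\omega\times\omega$, form an orthonormal basis of $L^2(2^{\omega\times\omega})$.  Let $(\delta_\gamma)_{\gamma\in\Gamma}$ be the standard basis of $\ell^2(\Gamma)$.  For Borel $\eta\colon X\to\Gamma$, define
\[
 \eta_S(z)=\int\chi_S(u)\,\delta_{\eta(z,u)}\,du,
 \qquad w_\eta(S)=\|\eta_S\|^2,
\]
with the norm taken in $L^2(Z;\ell^2(\Gamma))$.  By Parseval's identity, $\sum_Sw_\eta(S)=1$ and $\sum_S\|\eta_S-\eta'_S\|^2=2\mu\{\eta\neq\eta'\}$.  The Cauchy--Schwarz inequality then gives
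\[
 \sum_S|w_\eta(S)-w_{\eta'}(S)|
 \leq\sum_S\|\eta_S-\eta'_S\|\bigl(\|\eta_S\|+\|\eta'_S\|\bigr)
 \leq3\sqrt{\mu\{\eta\neq\eta'\}}.
\]

Put $w=w_\xi$, and apply this to $\eta=\xi\circ s_r$ and $\eta'=\gamma_r\xi\gamma_r^{-1}$.  A change of variables shows that $w_\eta(S)=w(s_rS)$, where $s_rS=\{(s_rj,l):(j,l)\in S\}$.  Conjugation by $\gamma_r(z)$ induces a unitary operator on $\ell^2(\Gamma)$ that does not depend on $u$, so $w_{\eta'}=w$.  Therefore
\[
 \sum_S|w(s_rS)-w(S)|\leq3\sqrt\eps.
\]

For $S\neq\emptyset$, let $\rho_r(S)=|S\cap(N_r\times\omega)|/|S|$.  Since $\sum_r\rho_r(S)=1$ and $\rho_r(s_rS)=1-\rho_r(S)$, we have $\sum_r\bigl(\rho_r(s_rS)-\rho_r(S)\bigr)=1$.  Hence
\begin{align*}
 1-w(\emptyset)
 &=\sum_r\sum_{S\neq\emptyset}w(S)\bigl(\rho_r(s_rS)-\rho_r(S)\bigr)\\
 &=\sum_r\sum_{S\neq\emptyset}\bigl(w(s_rS)-w(S)\bigr)\rho_r(S)
 \leq9\sqrt\eps.
\end{align*}
Finally, $w(\emptyset)$ is the probability that $\xi(z,u)=\xi(z,u')$ for independent $z,u,u'$.  By Fubini's theorem, there is a $u'$ for which $\zeta(z,u)=\xi(z,u')$ satisfies $\mu\{\xi\neq\zeta\}\leq9\sqrt\eps$.
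\end{proof}

\section{A commutator of a row map and a column map}\label{sec:commutator}

Fix a free Borel action of $\Gamma$ on a standard Borel space $Y$, with orbit relation $E^Y_\Gamma$, and a Borel homomorphism $f\colon X\to Y$ from $E_G$ to $E^Y_\Gamma$.  For $g\in G$ and $x\in X$, let $c_g(x)$ be the unique element of $\Gamma$ with
\[
 f(gx)=c_g(x)\cdot f(x).
\]
Each $c_g$ is Borel.  By uniqueness, $c_{gh}(x)=c_g(hx)c_h(x)$, and $c_g(x)=1$ whenever $gx=x$.

\begin{lemma}\label{lem:rows}
Let $\eps>0$.  If $n$ is large enough, then for all $g\in G$,
\[
 d_{R_n}(c_{g^{R_n}})<\eps
 \qquad\text{and}\qquad
 d_{C_n}(c_{g^{C_n}})<\eps.
\]
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $9\sqrt{2\theta}<\eps$.  As $\Gamma$ is countable, each $c_{s_r}$ agrees, outside a set of measure at most $\theta$, with a Borel map $\gamma_r$ that depends on only finitely many entries.  Let $n$ be so large that $R_n$ contains none of these entries, and let $k=g^{R_n}$ with $g\in G$.  Then $\gamma_r\circ k=\gamma_r$.  Moreover $k$ commutes with $s_r$, so
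\[
 c_k(s_rx)=c_{s_r}(kx)\,c_k(x)\,c_{s_r}(x)^{-1}.
\]
Outside a set of measure at most $2\theta$, the right side is $\gamma_r(x)c_k(x)\gamma_r(x)^{-1}$.  Lemma~\ref{lem:gap} now gives the first inequality.  The second is proved in the same way, with the roles of rows and columns exchanged.
\end{proof}

Write an entry as $(a,b,y)$, where $a$ and $b$ are its first two bits and $y\in2^\omega$ is the remainder.  Let $K_n$ be the closed subgroup of those $v\in X$ that vanish outside the cell $(n,n)$ and whose entry in that cell has the form $(0,0,y)$.

\begin{proposition}\label{prop:translation}
There is an $n$ such that
\[
 \mu\{x:f(x+v)=f(x)\}\geq\tfrac14
\]
for every $v\in K_n$ with finitely many nonzero bits.
\end{proposition}

\begin{proof}
Take $n$ from Lemma~\ref{lem:rows} for $\eps=1/48$.  Given $v$ with $v(n,n)=(0,0,y_0)$, define involutions $\alpha,\beta\in G$ by
\[
 \alpha(a,b,y)=(a,a+b,y),\qquad \beta(a,b,y)=(a,b,y+by_0).
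\]
Then $(\alpha\beta)^2(a,b,y)=(a,b,y+ay_0)$.  Put $k=\alpha^{R_n}$ and $h=\beta^{C_n}$, and consider their commutator $t=khkh$.  It acts as $(\alpha\beta)^2$ in the cell $(n,n)$ and trivially in every other cell.  Let $H$ be the set, of measure $1/2$, on which the first bit of $x(n,n)$ is $0$.  Thus
\[
 tx=x\quad\text{for }x\in H,\qquad tx=x+v\quad\text{for }x\notin H.
\]

Let $J=\{(n,n)\}=R_n\cap C_n$.  Since
\[
 c_t(x)=c_k(hkhx)\,c_h(khx)\,c_k(hx)\,c_h(x),
\]
the inequalities~\eqref{eq:d} give $d_J(c_t)<4\eps=1/12$.  Choose a Borel $\zeta$ that does not depend on $x(n,n)$ and satisfies $\mu\{c_t\neq\zeta\}<1/12$.  The events $H$ and $\{\zeta\neq1\}$ are independent, and $c_t=1$ on $H$.  Consequently
\[
 \tfrac12\mu\{\zeta\neq1\}=\mu\bigl(H\cap\{\zeta\neq1\}\bigr)<\tfrac1{12},
\]
and so $\mu\{c_t\neq1\}<\frac16+\frac1{12}=\frac14$.  It follows that $c_t=1$ on a subset of $X\setminus H$ of measure at least $1/4$.  On that subset, $f(x+v)=f(tx)=f(x)$.
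\end{proof}

\section{Homomorphisms into essentially free relations}

We first treat homomorphisms defined on all of $X$.

\begin{proposition}\label{prop:whole}
If a countable group $\Gamma$ has a free Borel action on $Y$, then every Borel homomorphism $f$ from $E_G$ to $E^Y_\Gamma$ takes a conull set into one orbit.
\end{proposition}

\begin{proof}
Let $n$ be given by Proposition~\ref{prop:translation}, and put
\[
 p(v)=\mu\{x:f(x+v)=f(x)\}.
\]
Take successively finer finite Borel partitions $\mathcal P_m$ of $Y$ that together separate points.  Then $p$ is the decreasing limit of the functions
\[
 p_m(v)=\sum_{P\in\mathcal P_m}\mu\bigl(f^{-1}(P)\cap(f^{-1}(P)+v)\bigr),
\]
which are continuous because translation is continuous in $L^1(X)$.  So the set $\{p\geq1/4\}$ is closed.  It contains a dense subset of $K_n$, and hence all of $K_n$.

Now let
\[
 V=\{v\in X: f(x+v)\mathrel{E^Y_\Gamma}f(x)\text{ for almost every }x\}.
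\]
This is a subgroup of $X$, since translations preserve $\mu$.  For any $v$, the set of $x$ with $f(x+v)\mathrel{E^Y_\Gamma}f(x)$ is invariant under changing finitely many bits, because such changes belong to $G$ and commute with adding $v$.  By the zero--one law, this set is conull as soon as $p(v)>0$.  Thus $K_n\subseteq V$.

The group $K_n$ consists of the points supported on a certain infinite, coinfinite, computable set of bit positions.  Let $\sigma\in G$ be induced by a computable involution that exchanges this set with its complement, so that $X=K_n+\sigma K_n$.  If $v\in V$, then for almost every $x$,
\[
 f(x+\sigma v)\mathrel{E^Y_\Gamma}f(\sigma x+v)
 \mathrel{E^Y_\Gamma}f(\sigma x)\mathrel{E^Y_\Gamma}f(x),
\]
so $\sigma v\in V$.  Hence $V=X$.  By Fubini's theorem, there is an $x$ such that $f(x+v)$ lies in the orbit of $f(x)$ for almost every $v\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computable}]
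Let $f$ be a Borel homomorphism from $E_G\restr A$ to $F$.  After composing with a Borel reduction, we may assume that $F=E^Y_\Gamma$ for a free action.  List $G$ as $g_0=1,g_1,g_2,\dots$.  If the $G$-orbit of $x$ meets $A$, put $\widetilde f(x)=f(g_mx)$ for the least $m$ with $g_mx\in A$.  Send all other points to one fixed element of $Y$.  Then $\widetilde f$ is a Borel homomorphism from $E_G$ to $E^Y_\Gamma$ that extends $f$, and Proposition~\ref{prop:whole} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x,y\in\Rand(M)$ are $E_G$-related, each is computable from the other.  So $y\in M[x]$ and $x\in M[y]$, which gives $M[x]=M[y]$.  A homomorphism from $\EBM\restr A$ to $F$ is therefore also a homomorphism from $E_G\restr A$ to $F$, and Theorem~\ref{thm:computable} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
By Theorem~\ref{thm:computable}, any Borel homomorphism from $E$ to such a relation takes a set of positive measure, hence an uncountable set, into one countable class.  It cannot be countable-to-one.
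\end{proof}

\begin{remark}
Turing equivalence contains $E_G$, and $E_G$ Borel reduces to any universal countable Borel equivalence relation.  Corollary~\ref{cor:weak} therefore also yields, without superrigidity, Thomas's theorem~\cite{Thomas} that neither Turing equivalence nor a universal relation is essentially free.
\end{remark}

\end{document}
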